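\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct.\ #1.}}
\newcommand{\Conv}{\mathop{\mbox{\LARGE$*$}}\limits}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathsf E}
\def\OO{\mathrm O}
\def\GLO{\mathrm{GLO}}
\def\Coll{\mathrm{Coll}}
\def\Gms{\mathrm{Gms}}
\def\Pol{\mathrm{Pol}}
\def\frP{\mathfrak P}
\def\frQ{\mathfrak Q}
\def\frI{\mathfrak I}
\def\frg{\mathfrak g}
\def\cT{\mathcal T}
\def\kappa{\varkappa}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\la{\langle}
\def\ra{\rangle}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\sm{\smallskip}

\begin{document}

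\begin{center}
\Large\bf Operator colligations and Gaussian polymorphisms:\\ a direct proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Neretin showed that operator colligations act by polymorphisms on spaces
with Gaussian measure, that this action lies in the closure of the group
$\GLO(\infty)$, and that it is given by an infinite convolution of explicit measures.
We give a short proof of these statements. The polymorphism of a colligation is the
joint distribution of an input, an output, and a Radon--Nikodym derivative. Its
multiplicativity is then the chain rule, and the convolution is the distribution of a
product of independent random variables. The argument also covers colligations
that are not in general position.}

\section{Introduction. The objects and the statements}

\punct{Nonsingular maps}
Let $\mu_\omega$ be the standard Gaussian measure on $\R^\omega$, where
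$\omega=0,1,\dots,\infty$. Vectors are rows, and maps act on the right.
The group $\Gms(\R^\omega)$ consists of a.s.\ bijections $g$ that preserve the class of
$\mu_\omega$. The Radon--Nikodym derivative $g'>0$ is characterized by
\begin{equation}
\int f(vg)\,g'(v)\,d\mu_\omega(v)=\int f\,d\mu_\omega
\qquad\text{for all bounded Borel $f$,}
\label{eq:RN}
\end{equation}
and it obeys the chain rule $(g_1g_2)'(v)=g_1'(v)\,g_2'(vg_1)$. For an invertible affine map
$g$ of a finite-dimensional space, with linear part $L$,
\begin{equation}
g'(v)=|\det L|\,\exp\bigl\{\tfrac12\|v\|^2-\tfrac12\|vg\|^2\bigr\}.
\label{eq:RN-finite}
\end{equation}

\punct{The group $\GLO(\infty)$}
This is the group of bounded invertible operators $G$ in real $\ell_2$ for which $GG^t-1$ is
Hilbert--Schmidt. It contains the full orthogonal group $\OO(\infty)$.
We take two classical facts for granted.

\sm

--- {\it The Feldman--H\'ajek and Cameron--Martin theorems} (see \cite{Bog}, \cite{Shilov}).
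For $G\in\GLO(\infty)$ and $\psi\in\ell_2$, the map $v\mapsto vG+\psi$ is defined a.s.\ and
belongs to $\Gms(\R^\infty)$. Orthogonal matrices preserve $\mu_\infty$, and
$(vG_1)G_2=v(G_1G_2)$ a.s. The linear case of this is already needed to state the results.

\sm

--- {\it L\'evy's theorem} (see \cite{Wil}, Chapter 14). For $F\in L^1(\R^\infty,\mu_\infty)$, the
conditional expectations $\E[F\,|\,v_1,\dots,v_N]$ converge to $F$ a.s.\ and in $L^1$.

\punct{Polymorphisms}
See \cite{Ner-bist}, \cite{Ner-poli}. We write $\R^\times$ for the group of positive reals and $*$
for the convolution on it. A {\it polymorphism} $\frP\in\Pol(\R^\omega)$ is the distribution of
a random triple $(x,u,t)\in\R^\omega\times\R^\omega\times\R^\times$ such that
\begin{equation}
\E f(x)=\E\bigl[t\,f(u)\bigr]=\int f\,d\mu_\omega\qquad\text{for all bounded Borel $f$.}
\label{eq:pol}
\end{equation}
A map $g\in\Gms(\R^\omega)$ gives the polymorphism $\frI(g)$, the distribution of $(x,xg,g'(x))$.

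The operators
$$
\cT_s(\frP)f(x)=\E\bigl[f(u)\,t^{is}\,\big|\,x\bigr],\qquad s\in\R,
$$
act on bounded functions and determine $\frP$. The {\it product} of polymorphisms is characterized by
$\cT_s(\frP\diamond\frQ)=\cT_s(\frP)\cT_s(\frQ)$, see \cite{Ner-poli}, \S6. As in \cite{Ner},
this serves as our definition. We write the factors in the order in which they act: a point is
spread by $\frP$, the result is spread by $\frQ$, and the two values of $t$ are multiplied.

A sequence of polymorphisms {\it converges} if, for all Borel sets $A$, $B\subset\R^\omega$ and all bounded
continuous functions $\phi$ on $\R^\times$, the quantities
\begin{equation}
\E\bigl[1_A(x)1_B(u)\,\phi(t)\bigr],\qquad \E\bigl[1_A(x)1_B(u)\,t\,\phi(t)\bigr]
\label{eq:convergence}
\end{equation}
converge to those of the limit.

\punct{Colligations}
Split the coordinates of $\R^{\omega+\infty}$ as $v=(x,\eta)$. We call $x\in\R^\omega$ {\it visible} and
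$\eta\in\R^\infty$ {\it hidden}. An {\it operator colligation} is a matrix
$$
G=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\GLO(\omega+\infty)
$$
taken up to left and right multiplication by orthogonal transformations of the hidden coordinates.
The set of colligations is $\Coll(\omega)$.

To multiply $G_1$ and $G_2$, give each its own hidden coordinates. In the space of triples
$(x,\eta_1,\eta_2)$, let $\wh G_i$ act as $G_i$ on $(x,\eta_i)$ and fix the remaining component. Then
$$
G_1\circ G_2:=\wh G_1\wh G_2,
$$
and the pair $(\eta_1,\eta_2)$ is the new hidden vector. Transformations of $\eta_1$ commute with $\wh G_2$,
and those of $\eta_2$ commute with $\wh G_1$, so $\circ$ is well defined on $\Coll(\omega)$.
It is associative, since both bracketings of a triple product give $\wh G_1\wh G_2\wh G_3$.

\punct{Results of the paper}
Neretin \cite{Ner} constructed a map $\tau:\Coll(\omega)\to\Pol(\R^\omega)$, recalled in
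Subsection \ref{ss:action}. We give a new proof of his main result, which has three parts
(references to \cite{Ner} follow the arXiv text).

\sm

--- The map $\tau$ is a homomorphism (Theorem \ref{th:hom}; Theorem 3.2 in \cite{Ner}).

\sm

--- For $\omega=\infty$, its image lies in the closure of $\GLO(\infty)$
(Theorem \ref{th:closure}; Theorem 3.3 in \cite{Ner}).

\sm

--- For $\omega=n<\infty$, it is given by an explicit infinite convolution
(Theorem \ref{th:formula}; Theorems 5.2 and 6.1 in \cite{Ner}).

\sm

The formula in \cite{Ner} uses coordinates that exist only when $\gamma$ has rank $n$.
We allow any rank. The proof occupies Sections 2--4. Section 5 is a complement on
injectivity of $\tau$, which is announced in \cite{Ner} without proof.

\punct{Earlier work}
In \cite{Ner}, the homomorphism property is deduced from Olshanski's multiplicativity theorem for
unitary representations \cite{Olsh} by analytic continuation. The later paper \cite{Ner-train} treats
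general groups, with multiplicativity for unitary representations as a hypothesis. The closure theorem
in \cite{Ner} relies on weak limits of orthogonal matrices and on separate continuity of $\diamond$.
The formula is found there in four steps: a Gaussian kernel is computed for finite matrices,
its Mellin transform is inverted, the factors are regrouped to make the product converge, and a limit
is taken using continuity of the action in the Shale topology. None of these tools is used below.

From \cite{Ner} we keep the canonical form, the Potapov coordinates, the measures $\Phi$ and $\Xi$, and
the idea of renumbering coordinates in the closure theorem. Reading $\circ$ as a cascade of two
systems is standard, see \cite{Bro}. For orthogonal $G$, the construction of $\tau$ is that of Mehler and
Nelson \cite{Nel}. Lemma \ref{l:triangular} is the classical martingale property of likelihood
ratios, see \cite{Kak}, \cite{Wil}. Splitting a Gaussian likelihood ratio into independent factors is also classical,
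see \cite{RV}. Our contribution is to notice that these elementary facts give the whole theorem.

\section{Multiplicativity and closure}

\punct{The polymorphism of a colligation}\label{ss:action}
Let $G\in\GLO(\omega+\infty)$, and let $v=(x,\eta)$ be a standard Gaussian vector. Denote by $u_G(x,\eta)$
the visible part of $vG$. Then {\it $\tau(G)$ is the distribution of the triple}
$$
x,\qquad u=u_G(x,\eta),\qquad t=G'(x,\eta).
$$
Condition (\ref{eq:pol}) follows from (\ref{eq:RN}). An orthogonal change of $\eta$ preserves its
distribution, and an orthogonal change of the hidden part of $vG$ affects neither $u$ nor $t$.
Hence $\tau(G)$ depends only on the colligation. Its operators are
\begin{equation}
\cT_s(\tau(G))f(x)=\int f\bigl(u_G(x,\eta)\bigr)\,G'(x,\eta)^{is}\,d\mu_\infty(\eta).
\label{eq:operator}
\end{equation}
In \cite{Ner}, $\tau(G)$ is defined as a product of three polymorphisms: adjoin $\eta$, apply $G$, forget the hidden
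coordinates. That product has the operators (\ref{eq:operator}), so the two definitions agree.

\begin{theorem}\label{th:hom}
For every $\omega$, we have $\tau(G_1\circ G_2)=\tau(G_1)\diamond\tau(G_2)$.
\end{theorem}

\begin{theorem}\label{th:closure}
For $\omega=\infty$, every $\tau(G)$ is the limit of a sequence $\frI(G_k)$ with $G_k\in\GLO(\infty)$.
\end{theorem}

\punct{Proof of Theorem \ref{th:hom}}
Put $u_1=u_{G_1}(x,\eta_1)$. The matrix $\wh G_1$ replaces $x$ by $u_1$ and does not touch $\eta_2$. So the visible part of
$(x,\eta_1,\eta_2)\wh G_1\wh G_2$ is $u_{G_2}(u_1,\eta_2)$, and by the chain rule the derivative of $\wh G_1\wh G_2$ is
$G_1'(x,\eta_1)\,G_2'(u_1,\eta_2)$. Therefore $\cT_s(\tau(G_1\circ G_2))f(x)$ equals
$$
\int\Bigl[\int f\bigl(u_{G_2}(u_1,\eta_2)\bigr)\,G_2'(u_1,\eta_2)^{is}\,d\mu_\infty(\eta_2)\Bigr]
G_1'(x,\eta_1)^{is}\,d\mu_\infty(\eta_1).
$$
By (\ref{eq:operator}), this is $\cT_s(\tau(G_1))\cT_s(\tau(G_2))f(x)$. \hfill$\square$

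\punct{Proof of Theorem \ref{th:closure}}
Number all coordinates, visible and hidden, by $\N$ in such a way that $x_1,\dots,x_k$ come first.
Let $G_k\in\GLO(\infty)$, $x^{(k)}$, $u^{(k)}$ be the matrix $G$ and the vectors $v$, $vG$ written in this numbering.
Then $\frI(G_k)$ is the distribution of $(x^{(k)},u^{(k)},t)$, where $t=G'(v)$ does not depend on $k$.
The vectors $x^{(k)}$, $u^{(k)}$ have the same first $k$ coordinates as $x$, $u$ respectively.

Write $\mu=\mu_{\infty+\infty}$ for the distribution of $v$. Given a Borel set $A$, choose a cylinder set $A_0$ with
$\mu_\infty(A\triangle A_0)<\epsilon$. For large $k$ we have $1_{A_0}(x^{(k)})=1_{A_0}(x)$. Both $x^{(k)}$ and $x$ have
distribution $\mu_\infty$, so $\mu\{1_A(x^{(k)})\ne1_A(x)\}<2\epsilon$. Thus $1_A(x^{(k)})\to1_A(x)$ in measure $\mu$.

By (\ref{eq:RN}), both $u^{(k)}$ and $u$ have distribution $\mu_\infty$ under the measure $t\cdot\mu$. The same argument
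gives $1_B(u^{(k)})\to1_B(u)$ in measure $t\cdot\mu$. The probability measures $\mu$ and $t\cdot\mu$ are equivalent, so they define the
same convergence in measure. Now (\ref{eq:convergence}) converges by the dominated convergence theorem. \hfill$\square$

\section{Triangular forms}

\punct{Reduction of a colligation}
In this section and the next, $\omega=n<\infty$. Denote by $r\le n$ the rank of the block $\gamma$.

\begin{lemma}\label{l:canonical}
Every colligation has a representative
\begin{equation}
G=\begin{pmatrix}a&b_1&b_2\\ c&d_1&d_2\\ 0&0&h\end{pmatrix}
\label{eq:canonical}
\end{equation}
of size $(n+r+\infty)\times(n+r+\infty)$, where $c$ has rank $r$, the corner
$G_0=\begin{pmatrix}a&b_1\\ c&d_1\end{pmatrix}$ is invertible, and $h$ is diagonal with entries $h_j>0$,
$\sum(h_j-1)^2<\infty$.
\end{lemma}

{\sc Proof.} Multiply the hidden rows on the left by an orthogonal matrix whose first $r$ rows span the column space of $\gamma$.
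Then $\gamma$ becomes $\binom c0$, and the last block row of $G$ takes the form $(0\ \ H)$.
The operator $HH^t$ is a diagonal block of $GG^t$. So it is positive and invertible, and $HH^t-1$ is Hilbert--Schmidt.
By the spectral theorem, a rotation of these last rows makes $HH^t=h^2$ with $h$ as required.

The rows of $h^{-1}H$ are now orthonormal. The invertible operator $G$ maps the subspace $\{(0,0,z)\}$, of
codimension $n+r$, onto $\{(0,zH)\}$. Hence these rows span a closed subspace of codimension $r$ in the hidden space $\ell_2$.
Complete them to an orthonormal basis by putting $r$ vectors in front. Passing to this basis is a right multiplication by an
orthogonal matrix, and it turns $H$ into $(0\ \ h)$. Finally, $G_0$ is surjective because $G$ is. \hfill$\square$

\punct{The derivative of a triangular map}

\begin{lemma}\label{l:triangular}
Let $g\in\Gms(\R^\infty)$. Suppose that, for all large $N$, the first $N$ coordinates of $vg$ are obtained from
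$(v_1,\dots,v_N)$ by an invertible affine map $g_N$ of $\R^N$. Then $g_N'\to g'$ a.s.\ and in $L^1$.
\end{lemma}

{\sc Proof.} For a bounded Borel function $f$ on $\R^N$, apply (\ref{eq:RN}) to $g$ and to $g_N$:
$$
\E\bigl[(f\circ g_N)\,g'\bigr]=\int f\,d\mu_N=\E\bigl[(f\circ g_N)\,g_N'\bigr].
$$
Since $g_N$ is invertible, $f\circ g_N$ is an arbitrary bounded Borel function of $v_1,\dots,v_N$. Therefore
$g_N'=\E[g'\,|\,v_1,\dots,v_N]$, and L\'evy's theorem applies. \hfill$\square$

\section{The convolution formula}

\punct{Measures $\Xi[h,\psi]$}
In this subsection $h>0$ and $\psi\in\R$ are numbers. For $\kappa\ne0$ and $M\ge0$, consider the measure
$$
\Phi[\kappa,M]=\frac1{\sqrt\pi}\,t^{1/\kappa}\,(-\kappa\ln t)^{-1/2}
\cosh\sqrt{-\frac{4M}\kappa\ln t}\;\frac{dt}t
\quad\text{on the set $\kappa\ln t<0$.}
$$
For $h\ne1$, put
\begin{equation}
\Xi[h,\psi]=e^{-M}\,\delta\bigl(t-he^{\psi^2/(2\kappa)}\bigr)*\Phi[\kappa,M],
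\qquad \kappa=h^2-1,\quad M=\frac{h^2\psi^2}{2\kappa^2}.
\label{eq:Xi}
\end{equation}
For $h=1$, put $\Xi[1,0]=\delta(t-1)$ and
$$
\Xi[1,\psi]=\frac{e^{-\psi^2/8}}{\sqrt{2\pi}\,|\psi|}\exp\Bigl\{-\frac{\ln^2t}{2\psi^2}\Bigr\}\frac{dt}{t^{3/2}},
\qquad\psi\ne0.
$$

\begin{lemma}\label{l:Xi}
Let $z$ be a standard Gaussian variable. Then $\Xi[h,\psi]$ is the distribution of
$$
\xi(h,\psi;z)=h\exp\bigl\{\tfrac12z^2-\tfrac12(\psi+hz)^2\bigr\},
$$
the Radon--Nikodym derivative of the map $z\mapsto\psi+hz$.
\end{lemma}

{\sc Proof.} If $h=1$, then $\ln\xi$ is normal with mean $-\psi^2/2$ and variance $\psi^2$, as claimed.
If $h\ne1$, completing the square gives
$$
\xi=he^{\psi^2/(2\kappa)}\cdot e^{-\kappa\rho^2/2},\qquad\text{where }\rho=|z+h\psi/\kappa|.
$$
The density of $\rho$ on $\rho>0$ is $\sqrt{2/\pi}\,e^{-M}e^{-\rho^2/2}\cosh(\sqrt{2M}\rho)$.
Substitute $t=e^{-\kappa\rho^2/2}$, so that $|d\rho|=(-2\kappa\ln t)^{-1/2}\,dt/t$. The result is $e^{-M}\Phi[\kappa,M]$.
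\hfill$\square$

\punct{Statement}
Take $G$ in the form (\ref{eq:canonical}). For $x\in\R^n$ and $y\in\R^r$, put
\begin{gather*}
u=xa+yc,\qquad w=xb_1+yd_1,\qquad (\psi_1,\psi_2,\dots)=xb_2+yd_2\in\ell_2,\\
J(x,y)=|\det G_0|\,\exp\bigl\{\tfrac12\bigl(\|x\|^2+\|y\|^2-\|u\|^2-\|w\|^2\bigr)\bigr\}.
\end{gather*}
When $r=n$, the matrix $c$ is invertible, and we also have the {\it Potapov coordinates}
$$
P_i=b_i-ac^{-1}d_i,\qquad R_i=c^{-1}d_i,\qquad Q=-ac^{-1},\qquad T=c^{-1}.
$$

\begin{theorem}\label{th:formula}
{\rm a)} For all $x$, $y$, the convolutions
$\Conv_{j=1}^\infty\Xi[h_j,\psi_j]$ and $\Conv_{j=1}^\infty\bigl(t\cdot\Xi[h_j,\psi_j]\bigr)$
converge weakly to probability measures on $\R^\times$.

\sm

{\rm b)} The polymorphism $\tau(G)$ is the image of the measure
\begin{equation}
\Bigl(\delta\bigl(t-J(x,y)\bigr)*\Conv_{j=1}^\infty\Xi[h_j,\psi_j]\Bigr)\,d\mu_n(x)\,d\mu_r(y)
\label{eq:general}
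\end{equation}
under the injective map $(x,y,t)\mapsto(x,\,xa+yc,\,t)$.

\sm

{\rm c)} If $r=n$, then
\begin{equation}
\tau(G)=\Bigl(A^\circ(x,u)\,\delta\bigl(t-B^\circ(x,u)\bigr)*\Conv_{j=1}^\infty\Xi[h_j,\psi_j]\Bigr)\,d\mu_n(x)\,du,
\label{eq:final}
\end{equation}
where $(\psi_1,\psi_2,\dots)=xP_2+uR_2$ and
\begin{align*}
A^\circ&=(2\pi)^{-n/2}\,|\det T|\,\exp\bigl\{-\tfrac12\|xQ+uT\|^2\bigr\},\\
B^\circ&=\frac{|\det P_1|}{|\det T|}
\exp\bigl\{\tfrac12\bigl(\|x\|^2+\|xQ+uT\|^2-\|u\|^2-\|xP_1+uR_1\|^2\bigr)\bigr\}.
\end{align*}
\end{theorem}

\punct{Proof of Theorem \ref{th:formula}}
a) Fix $\psi\in\ell_2$ and apply Lemma \ref{l:triangular} to the map $z\mapsto zh+\psi$ of $\R^\infty$. It shows that the products
$$
\Pi_k=\prod_{j=1}^k\xi(h_j,\psi_j;z_j)
$$
converge a.s.\ and in $L^1$ to a function $\Pi>0$ with $\E\,\Pi=1$. So for bounded continuous $\phi$,
\begin{equation}
\E\,\phi(\Pi_k)\to\E\,\phi(\Pi),\qquad \E\bigl[\Pi_k\phi(\Pi_k)\bigr]\to\E\bigl[\Pi\,\phi(\Pi)\bigr].
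\label{eq:limit}
\end{equation}
The factors are independent, so by Lemma \ref{l:Xi} the distribution of $\Pi_k$ is the convolution of the first $k$ measures $\Xi[h_j,\psi_j]$.
Multiplication by $t$ is a homomorphism for $*$. Hence (\ref{eq:limit}) gives both convergences, and
the first limit is the distribution of $\Pi$.

\sm

b) Write the hidden vector as $\eta=(y,z)\in\R^r\times\R^\infty$. Then
$$
(x,y,z)\,G=(u,\ w,\ \psi_1+h_1z_1,\ \psi_2+h_2z_2,\ \dots).
$$
Thus $G$ also satisfies the hypothesis of Lemma \ref{l:triangular}. By (\ref{eq:RN-finite}), its corner of size $n+r+k$ has derivative
$J(x,y)\,\Pi_k$. Therefore
\begin{equation}
t=G'(x,y,z)=J(x,y)\prod_{j=1}^\infty\xi(h_j,\psi_j;z_j)\qquad\text{a.s.}
\label{eq:product}
\end{equation}
Now condition on $(x,y)$. This fixes $u$, $J$ and all $\psi_j$, while the $z_j$ remain independent standard Gaussian variables.
By a), the conditional distribution of $t$ is the bracket in (\ref{eq:general}). The map in b) is injective because $c$ has rank $r$.

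\sm

c) Substitute $y=xQ+uT$. Then $w=xP_1+uR_1$, $\psi=xP_2+uR_2$, and $d\mu_n(y)=A^\circ\,du$. Since
$|\det G_0|=|\det c|\cdot|\det P_1|$, we have $J=B^\circ$. \hfill$\square$

\punct{Finite matrices}
Let $G^{(k)}$ be the corner of (\ref{eq:canonical}) of size $n+r+k$, extended by the unit matrix.
For $G^{(k)}$, the factors with $j>k$ are $\Xi[1,0]=\delta(t-1)$ and disappear. Suppose $r=n$ and $h_1,\dots,h_k\ne1$.
Collecting the constants and $\delta$-measures in (\ref{eq:Xi}), we obtain the finite formula (\cite{Ner}, Theorem 5.2):
\begin{gather*}
\tau(G^{(k)})=\Bigl(A\,\delta(t-B)*\Conv_{j=1}^k\Phi[\kappa_j,M_j]\Bigr)\,d\mu_n(x)\,du,\\
A=A^\circ\prod_{j=1}^ke^{-M_j},\qquad B=B^\circ\prod_{j=1}^kh_je^{\psi_j^2/(2\kappa_j)}.
\end{gather*}
In all cases, $G^{(k)}$ and $G$ have the same $u$, and their derivatives converge a.s.\ and in $L^1$ by Lemma \ref{l:triangular}.
As in (\ref{eq:limit}), this gives $\tau(G^{(k)})\to\tau(G)$ (\cite{Ner}, Theorem 6.3).

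\sm

{\sc Remark.} Our formulas correct the following misprints in the arXiv text of \cite{Ner}:

--- the normalizing constants in $\Phi$, $\Xi[1,\psi]$, $A$, $A^\circ$, and $dx$ in place of $d\mu_n(x)$;

--- the expression for $\Phi$ when $\kappa<0$, and the denominator of $M_j$ in Theorem 5.2;

--- the sign of the exponent in the $\delta$-factor of $\Xi$, and the sign of $\|x\|^2-\|u\|^2$ in $B$, $B^\circ$.

\noindent
The intended measures are the same as ours. Indeed, Lemma \ref{l:Xi} gives
$$
\int t^\lambda\,d\,\Xi[h,\psi]=h^\lambda(1+\lambda\kappa)^{-1/2}
\exp\Bigl\{\frac{\lambda^2h^2\psi^2}{2(1+\lambda\kappa)}-\frac{\lambda\psi^2}2\Bigr\},
$$
which is the transform used in \cite{Ner}, Subsection 6.4. Our $B^\circ$ agrees with the kernel in Subsection 6.2 there,
and it equals $1$ for orthogonal $G$, as it must. \hfill$\square$

\section{Complement. Injectivity}

\punct{The fibers of $\tau$}
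Here $\omega$ is again arbitrary. Theorem 3.5 of \cite{Ner} asserts that $\tau$ is injective. This needs a small correction.
The matrix $G\circ1$ is $G$ with infinitely many idle hidden coordinates added, so $\tau(G\circ1)=\tau(G)$.
But let $G$ be diagonal, with $\alpha=1$ and $\delta=\mathrm{diag}(1+1/j)$. The invariant $\dim\ker(\delta\delta^t-1)$ equals $0$ for $G$ and
$\infty$ for $G\circ1$, so these colligations are different. There is no other obstruction.

\begin{proposition}\label{pr:injective}
We have $\tau(G)=\tau(\wt G)$ if and only if $G\circ1$ and $\wt G\circ1$ are the same colligation.
\end{proposition}

\punct{Proof of Proposition \ref{pr:injective}}
The `if' part was just noted. For the converse we adapt the usual argument that moments determine the minimal part of a colligation, see \cite{Bro}.
Let $\tau(G)=\tau(\wt G)$, and replace both matrices by their products with $1$.
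Put $K=GG^t$. Let $e_i$ be the visible basis vectors and $f_i=e_iG^t$, so that $x_i=\la v,e_i\ra$ and $u_i=\la v,f_i\ra$.

By the polar decomposition, $t$ is the derivative of $K^{1/2}$. Take an orthonormal eigenbasis of $K$, with eigenvalues $1+\kappa_j$.
In this basis, Lemma \ref{l:triangular} gives $t=\prod\xi(\sqrt{1+\kappa_j},0;v_j)$ with convergence in $L^1$. Integrating in each coordinate,
we find for $p\in\ell_2$ and $0\le\lambda\le1$
\begin{gather*}
\E\bigl[t^\lambda e^{i\la v,p\ra}\bigr]=D(\lambda)\exp\bigl\{-\tfrac12\la p\,(1+\lambda(K-1))^{-1},p\ra\bigr\},\\
D(\lambda)=\prod_j(1+\kappa_j)^{\lambda/2}(1+\lambda\kappa_j)^{-1/2}.
\end{gather*}
If $p$ is a finite combination of the $e_i$, $f_i$ with given coefficients, the left side depends only on $\tau(G)$. Hence $\tau(G)$ determines:

\sm

--- the multiplicities of all eigenvalues of $K$ other than $1$, through the principal parts of the meromorphic function
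$(\ln D)''=\frac12\sum\kappa_j^2(1+\lambda\kappa_j)^{-2}$;

\sm

--- all numbers $\la pK^m,q\ra$ with $p,q\in\{e_i,f_i\}$ and $m\ge0$, by expansion in $\lambda$ and polarization.

\sm

By the second item, $pK^m\mapsto\wt p\,\wt K^m$ defines an isometry between the closed spans of these vectors, and it intertwines $K$ with $\wt K$.
On the orthogonal complements, every eigenvalue other than $1$ has the same finite multiplicity for $K$ and $\wt K$, by the first item.
The eigenvalue $1$ has infinite multiplicity on both, because of the idle coordinates. So the isometry extends to an orthogonal $W$ with
$$
e_iW=e_i,\qquad f_iW=\wt f_i,\qquad \wt K=W^tKW.
$$
The last equality means that $\wt G=W^tGW_1$ with $W_1$ orthogonal. The second then reads $e_iG^tW=e_iW_1^tG^tW$, so $e_iW_1^t=e_i$.
Thus $W$ and $W_1$ act only on the hidden coordinates. \hfill$\square$

\end{document}
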